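\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sP}{\mathsf P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mT}{\mathcal T}
\newcommand{\mL}{\mathcal L}
\newcommand{\mK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

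\title{Long time localization and spreading in continuous collapse models\\ with partially coherent sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In collapse models, a white-in-time noise competes with dispersion and is expected to hold the wave function at a finite width. We study this question for one particle in a class of models that includes continuous spontaneous localization and the Di\'osi--Penrose model, and show that the answer depends on the coupling. At strong coupling, the wave function remains a packet of nearly minimal uncertainty for all times, also in anharmonic potentials, and partially coherent sources become coherent. At weak coupling, a free particle never collapses, in any dimension: a typical realization spreads like the ensemble average. We give a necessary and sufficient condition on the covariance of the noise for this second regime to exist.
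\end{abstract}

\section{Introduction}
\label{sec:intro}

Collapse models add to the Schr\"odinger equation a random term whose purpose is to keep wave functions localized in space. The two that are most often confronted with experiments are continuous spontaneous localization (CSL) \cite{Pearle,GPR} and the Di\'osi--Penrose (DP) model \cite{Diosi89,GGR}; see the review \cite{BLSSU}. The same equations describe a particle that is continuously observed by a detector of finite resolution. Physical arguments indicate that noise and dispersion balance at a finite equilibrium width \cite{Diosi88,GPR,CP}. These arguments replace the covariance of the noise by its quadratic approximation at the origin, and thus presuppose that the wave function is already narrow.

The quantity that measures collapse is the variance of the position in a single realization. For a free particle and an exactly quadratic model, the equation can be solved, and every solution converges to a Gaussian of fixed width, however small the coupling \cite{BS,Kolokoltsov,BDK}. For CSL and DP, we know of no theorem on the width at large times, even for a free particle. Rigorous work on particle tracks concerns linear dynamics \cite{BBFF} or semiclassical limits on bounded time intervals \cite{BFF}. The long time results of \cite{HRR} concern the ensemble average, which does not determine the width of a realization, and the purification theorem of \cite{MK} is finite dimensional. For a particle on a lattice, simulations and perturbative renormalization predict a measurement-induced transition in dimensions larger than one \cite{JM}.

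This paper shows that the wave function does collapse, to the predicted width, when the coupling is large, and that it does not collapse when the coupling is small. Free CSL in every dimension and the free DP model therefore have a measurement-induced transition, which is absent from the quadratic model.

We work with the linear form of these models. For a particle of mass $m$ and a noise with rate $\lambda_0$ and correlation length $r_C$, we measure lengths in units of $r_C$ and times in units of $mr_C^2/\hbar$. The coupling is then $\lambda=\lambda_0mr_C^2/\hbar$, and the equation is
\begin{equation}\label{eq:main}
 \dd\psi=-iH\psi\,\dd t-\frac\lambda2\psi\,\dd t+\sqrt\lambda\,\psi\,\dd B,\qquad H=-\frac12\Delta+V,\qquad x\in\Rm^d .
\end{equation}
Here $B$ is a centered real Gaussian field with $\E[B(t,x)B(s,y)]=(t\wedge s)R(x-y)$ and $R(0)=1$. If $\sqrt\lambda$ is replaced by $i\sqrt\lambda$, then \eqref{eq:main} becomes the It\^o--Schr\"odinger equation of paraxial optics \cite{DP}. As written, it describes a beam in a medium with random gain and loss.

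Our class of sources follows the treatment of partially coherent beams by Bal and Nair \cite{BN2}, which builds on \cite{GS,BN1}. They observe that, because the equation is linear and the source is independent of the medium, the moment equations can be solved in Fourier variables for a source with arbitrary correlations. Averages over the medium then suppress certain cross terms between different parts of the source. Here we apply the Markov property repeatedly in time, regarding the field at each instant as a random source for the medium ahead. At strong coupling, cross terms between well separated Gaussian beamlets contract at each step. At weak coupling, we use the fourth moment equation, as these authors do. Their error bounds grow with the distance of propagation, so we replace them by a supersolution that is valid for all times.

We also borrow from the theory of directed polymers. The use of a second moment bound comes from \cite{Bolthausen}, the overlap criterion from \cite{CSY}, fractional moments from \cite{CV}, and a central limit theorem throughout the weak disorder phase from \cite{CY}. Those works rely on positive path weights, which are not available here. Galilean covariance and phase space decompositions take their place.

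Section \ref{sec:description} describes the model and Section \ref{sec:main} states the results, which are discussed in Section \ref{sec:interpretation}. Second moments are analyzed in Section \ref{sec:second} and fourth moments in Section \ref{sec:higher}. The theorems are proved in Section \ref{sec:limit}, and Section \ref{sec:conclusion} lists what remains open. The supersolution is constructed in an appendix.

\section{Description of the monitored wavefield}
\label{sec:description}

Throughout, $d\geq1$ is arbitrary, and $\sX$ and $\sP=-i\nabla$ are the position and momentum operators.

\begin{hypothesis}[Covariance and potential]\label{hyp}
We have $R(x)=\int e^{iq\cdot x}\nu(q)\,\dd q$, where $\nu$ is a radial, strictly positive probability density with $\nu(q)\le C_N|q|^{-N}$ for $|q|\ge1$ and every $N$. The function $R$ is nonincreasing in $|x|$. The potential $V$ is real and smooth, and $\partial^\alpha V$ is bounded for each $|\alpha|\geq2$.
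\end{hypothesis}

We also write $R(r)$ for the radial profile, and set $D=1-R$ and $\sigma^2=\int q_1^2\,\nu(q)\,\dd q$. The hypothesis implies
\begin{equation}\label{eq:D}
 0\le R\le1,\qquad c\min(|x|^2,1)\le D(x)\le C\min(|x|^2,1).
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $R$. We will twice use that, for $a,b\in\Rm^d$,
\begin{equation}\label{eq:line}
 |a+sb|\ge\tfrac1{10}(|a|+|b|)\quad\text{for all $s$ in a subinterval of $[0,1]$ of length $\tfrac18$.}
\end{equation}
Indeed, take $s\le\frac18$ if $|b|\le4|a|$, and $s\geq\frac12$ otherwise.

Choose real functions $e_k$ with $R(x-y)=\sum_ke_k(x)e_k(y)$, so that $B=\sum_ke_k\beta_k$ with independent Brownian motions $\beta_k$. We let $\Pm$ be their law on the canonical path space, with natural filtration $\mathcal F_t$. Since $\sum_ke_k^2=1$, conjugation by $e^{itH}$ turns \eqref{eq:main} into a linear equation with bounded coefficients in $L^2$. It has a unique solution, and It\^o's formula applies in that picture.

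\paragraph{Partially coherent sources.}
A source is a covariance operator $\rho_0=\sum_j\psi_{0,j}\psi_{0,j}^*$ of trace one, that is, a mixed state. We treat $\psi_0=(\psi_{0,j})_j$ as a unit vector of $L^2(\Rm^d;\ell^2)$ and solve \eqref{eq:main} for all components with the same noise. A coherent source has one component. We call a source \emph{regular} if $\|x^\alpha\partial^\beta\psi_0\|<\infty$ for all $\alpha,\beta$. Examples are the Gauss--Schell sources
\begin{equation}\label{eq:GS}
 \rho_0^\theta(x,y)=\Big(\frac{\theta^2}{\pi}\Big)^{d/2}\exp\Big(-\theta^2\Big|\frac{x+y}2\Big|^2-\frac{|x-y|^2}{4\theta^2}\Big),\qquad 0<\theta\le1,
\end{equation}
whose purity is $\Tr(\rho_0^\theta)^2=\theta^{2d}$. At time $t$, we write
\[
 \mu_t=\sum_j\psi_{t,j}\psi_{t,j}^*,\qquad M_t=\|\psi_t\|^2,\qquad \phi_t=M_t^{-1/2}\psi_t,\qquad \rho_t=M_t^{-1}\mu_t .
\]

\paragraph{The physical probability.}
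It\^o's formula gives
\begin{equation}\label{eq:M}
 \dd M_t=2\sqrt\lambda\,M_t\sum_k\Tr(\rho_te_k)\,\dd\beta_k,\qquad \dd[M]_t=4\lambda M_t^2I_t\,\dd t,
\end{equation}
where the overlap is
\[
 I_t=\iint R(x-y)|\phi_t(x)|^2|\phi_t(y)|^2\,\dd x\,\dd y\le1 .
\]
Thus $M_t$ is a positive martingale with mean one and $\E M_t^2\le e^{4\lambda t}$. The physical probability $\hP$ is defined by $\dd\hP=M_t\,\dd\Pm$ on $\mathcal F_t$. By Girsanov's theorem,
\begin{equation}\label{eq:girsanov}
 \dd\widehat\beta_k=\dd\beta_k-2\sqrt\lambda\,\Tr(\rho_te_k)\,\dd t
\end{equation}
defines independent Brownian motions under $\hP$. With $\tilde e_k=e_k-\Tr(\rho_te_k)$, the normalized state solves
\begin{equation}\label{eq:nonlinear}
 \dd\rho=-i[H,\rho]\,\dd t-\frac\lambda2\sum_k[\tilde e_k,[\tilde e_k,\rho]]\,\dd t+\sqrt\lambda\sum_k(\tilde e_k\rho+\rho\tilde e_k)\,\dd\widehat\beta_k .
\end{equation}
This is the usual nonlinear collapse equation \cite{GPR,BH}. We denote by $\Var_t\sX$ and $\Var_t\sP$ the variances in the state $\rho_t$, summed over the $d$ coordinates. They are random variables.

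\section{Main results}
\label{sec:main}

Hypothesis \ref{hyp} is in force in all statements. The first theorem establishes collapse at strong coupling.

\begin{theorem}[Strong coupling]\label{thm:strong}
There is $\lambda_+=\lambda_+(d,R,V)$ such that, for $\lambda\ge\lambda_+$ and every regular source,
\begin{equation}\label{eq:width}
 \hE\big[\lambda^{1/2}\Var_t\sX+\lambda^{-1/2}\Var_t\sP\big]\le C+C'e^{-c\sqrt\lambda\,t},\qquad t\ge0 .
\end{equation}
Only $C'$ depends on the source and on $\lambda$. For an arbitrary source and every $K>0$,
\begin{equation}\label{eq:tight}
 \limsup_{t\to\infty}\ \hE\inf_{x_0}\int_{|x-x_0|>K\lambda^{-1/4}}|\phi_t(x)|^2\,\dd x\le CK^{-2}.
\end{equation}
\end{theorem}

The next two theorems concern the free particle.

\begin{theorem}[Zero--one law]\label{thm:01}
Let $V=0$ and $\lambda>0$. One of the following alternatives holds, and it is the same for all sources.
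\begin{enumerate}
\item[(i)] The measure $\hP$ is absolutely continuous with respect to $\Pm$, and $\int_0^\infty I_t\,\dd t<\infty$ $\hP$-a.s. The distributions of $t^{-3/2}\sX$ and $t^{-1/2}\sP$ in the state $\rho_t$ converge weakly, in $\hP$-probability, to the centered Gaussian laws with covariances $\frac13\lambda\sigma^2\,\mathbb I_d$ and $\lambda\sigma^2\,\mathbb I_d$.
\item[(ii)] The measures $\hP$ and $\Pm$ are mutually singular, and $\int_0^\infty I_t\,\dd t=\infty$ $\hP$-a.s.
\end{enumerate}
\end{theorem}

\begin{theorem}[Weak coupling]\label{thm:weak}
Let $V=0$. If
\begin{equation}\label{eq:criterion}
 \int_1^\infty R(r)\,r^{-1/3}\,\dd r<\infty,
\end{equation}
then there is $\lambda_-=\lambda_-(d,R)>0$ such that alternative (i) holds for all $\lambda\le\lambda_-$. If \eqref{eq:criterion} fails, then alternative (ii) holds for every $\lambda>0$.
\end{theorem}

Theorem \ref{thm:strong} shows that (ii) holds for $\lambda\ge\lambda_+$. The two regimes also differ in the coherence of the field.

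\begin{corollary}[Coherence]\label{cor:coherence}
If $\lambda\ge\lambda_+$, then $\Tr\rho_t^2\to1$ $\hP$-a.s.\ for every regular source. If $V=0$, \eqref{eq:criterion} holds and $\lambda\le\lambda_-$, then the sources \eqref{eq:GS} satisfy
\[
 \lim_{\theta\to0}\ \sup_{t\ge0}\ \hE\,\Tr\rho_t^2=0 .
\]
\end{corollary}

\section{Interpretation and illustrations of the results}
\label{sec:interpretation}

\paragraph{Strong coupling.}
Heisenberg's inequality gives $\hE\Var_t\sX\cdot\hE\Var_t\sP\ge d^2/4$, so both orders of magnitude in \eqref{eq:width} are sharp. The width $\lambda^{-1/4}$ and the time scale $\lambda^{-1/2}$ agree with the Gaussian solution of the quadratic model \cite{Diosi88}. The bound is uniform in time even when the classical flow of $H$ is chaotic, as anticipated in \cite{BHJ}.

\paragraph{Weak coupling.}
The noise heats the particle. Its momentum grows like $t^{1/2}$, and the averaged density spreads like $t^{3/2}$. If a realization spreads at this rate, the overlap is integrable in time under \eqref{eq:criterion}. By \eqref{eq:M}, the noise then has only a finite total effect on the weights of the different parts of the wave function. Heating is what makes this possible in $d=1$, where diffusive spreading would be too slow. Corollary \ref{cor:coherence} identifies the transition as a purification transition in the sense of \cite{GH}.

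\paragraph{Examples.}
For CSL, $R(x)=e^{-|x|^2/4}$. For DP with Gaussian smearing, $d=3$, $\nu(q)$ is proportional to $|q|^{-2}e^{-|q|^2}$, and
\[
 R(x)=\int_0^1e^{-s^2|x|^2/4}\,\dd s\sim\frac{\sqrt\pi}{|x|}\qquad\text{as }|x|\to\infty .
\]
Both satisfy Hypothesis \ref{hyp} and \eqref{eq:criterion}, so both have the two regimes. For $R(x)=(1+|x|^2)^{-\alpha/2}$, the spreading regime exists exactly when $\alpha>2/3$.

With the customary CSL values $\lambda_0=10^{-16}\,\mathrm s^{-1}$ and $r_C=10^{-7}\,\mathrm m$, a nucleon has $\lambda\approx10^{-23}$. A small rigid body of $N$ nucleons has $\lambda\approx10^{-23}N^3$. We have not computed $\lambda_\pm$, but if they are of order one, the transition occurs for $N$ between $10^7$ and $10^8$.

\section{Two-point statistics of the wave field}
\label{sec:second}

The average $\bar\mu_t=\E\mu_t$ solves
\[
 \partial_t\bar\mu=-i[H,\bar\mu]+\lambda\int\nu(q)\big(e^{iq\cdot\sX}\bar\mu\,e^{-iq\cdot\sX}-\bar\mu\big)\,\dd q .
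\]
The mean of a nonnegative quadratic form in $\psi_t$ can therefore be computed from the \emph{kicked evolution}. This is the Schr\"odinger flow of $H$, interrupted at rate $\lambda$ by multiplications by $e^{iq\cdot x}$, with independent $q$ of law $\nu$.

\paragraph{Scaling.}
In this section and in Section \ref{sec:proofstrong}, we set $\eps=\lambda^{-1/4}$ and use the variables $x/\eps$ and $t/\eps^2$. Equation \eqref{eq:main} keeps its form, with $(\lambda,R,V)$ replaced by $(\eps^{-2},R(\eps\,\cdot),\eps^2V(\eps\,\cdot))$. We keep the letters $B$, $e_k$ and $V$ for the rescaled objects. Kicks now have rate $\eps^{-2}$ and size $\eps q$, and
\[
 c\min(|x|^2,\eps^{-2})\le D_\eps(x):=\eps^{-2}D(\eps x)\le C|x|^2 .
\]
Let $n=2d+6$. We take $\lambda\geq1$ so large that the derivatives of the rescaled $V$ of orders $2$ to $n$ are bounded by a small constant $\eps_0(d)$. The classical flow $\varphi_t$ of $H$ is then uniformly Lipschitz for $t\le1$.

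\paragraph{Gaussian beamlets.}
For $z=(x_0,p)\in\Rm^{2d}$, let
\[
 g_z(x)=\pi^{-d/4}e^{ip\cdot x}e^{-|x-x_0|^2/2},\qquad w_\psi(z)=|\langle g_z,\psi\rangle|,\qquad \dd z=(2\pi)^{-d}\dd x_0\,\dd p,
\]
where $|\cdot|$ is the $\ell^2$ norm if $\psi$ has several components. We have $\psi=\int\langle g_z,\psi\rangle g_z\,\dd z$ and $\int w_\psi^2\,\dd z=\|\psi\|^2$. For a unit vector $\psi$, we have $w_\psi\le1$. The marginals of $w_\psi^2\,\dd z$ are the position and momentum distributions of $\psi$, each convolved with the centered Gaussian of covariance $\frac12\mathbb I_d$.

Let $\psi^z_t$ be the solution issued from $g_z$, and $\hP_z$ its physical probability. We write $\langle u\rangle=(1+|u|^2)^{1/2}$.

\begin{lemma}\label{lem:moments}
For $0\le t\le1$ and all $z$, the random variable
\[
 Q_z=\Big(\int\langle u-\varphi_t(z)\rangle^{2n}\,w_{\psi_t^z}(u)^2\,\dd u\Big)^{1/2}
\]
satisfies $\E Q_z^2\le C$.
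\end{lemma}

\begin{proof}
We use the kicked evolution. The sum $\Pi_t$ of the kicks up to time $t$ is a centered compound Poisson process, with cumulants of order $j\ge2$ bounded by $C_j\eps^{j-2}$. By Doob's inequality, $\sup_{t\le1}|\Pi_t|$ has moments bounded uniformly in $\eps\le1$. Let $z(t)=(x(t),p(t))$ be the classical trajectory from $z$ whose momentum receives these kicks. Gronwall's lemma gives
\[
 |z(t)-\varphi_t(z)|\le C\sup_{s\le1}|\Pi_s| .
\]

Up to a phase, the kicked wave function is $e^{ip(t)\cdot x}f_t(x-x(t))$, where $f_0=g_0$ and
\[
 i\partial_tf=\big(-\tfrac12\Delta+U_t\big)f,\qquad U_t(x)=V(x(t)+x)-V(x(t))-x\cdot\nabla V(x(t)).
\]
We have $|\nabla U_t|\le C|x|$, and the derivatives of $U_t$ of orders $2$ to $n$ are bounded. For $|\alpha|+|\beta|\le n$, the commutator of $x^\alpha\partial^\beta$ with $-\frac12\Delta+U_t$ is thus a sum of such monomials with bounded coefficients. Gronwall's lemma bounds all these norms $\|x^\alpha\partial^\beta f_t\|$ by $C$, and Plancherel's formula then gives $\int\langle u\rangle^{2n}w_{f_t}(u)^2\,\dd u\le C$. It remains to shift $u$ by $z(t)$ and average over the kicks.
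\end{proof}

The next lemma says that two separated beamlets are rarely amplified by the same realization of the noise.

\begin{lemma}\label{lem:affinity}
For $z\neq z'$,
\[
 \E\big[\|\psi_1^z\|\,\|\psi_1^{z'}\|\big]\le\frac{C}{\min(|z-z'|,\eps^{-1})}.
\]
\end{lemma}

\begin{proof}
Let $x_t$ and $x_t'$ be the position components of $\varphi_t(z)$ and $\varphi_t(z')$. Set
\[
 Z=\eps^{-1}\int_0^1\big(B(\dd t,x_t)-B(\dd t,x_t')\big),\qquad v=\E Z^2=2\int_0^1D_\eps(x_t-x_t')\,\dd t .
\]
If $z-z'=(a,b)$, then $|x_t-x_t'-a-tb|\le C\eps_0|z-z'|$. For small $\eps_0$, \eqref{eq:line} therefore gives
\[
 v\ge c\min(|z-z'|^2,\eps^{-2}).
\]

Write $e(x)=(e_k(x))_k\in\ell^2$, so that $|e(x)-e(y)|^2=2\eps^2D_\eps(x-y)$. By \eqref{eq:girsanov}, under $\hP_z$ the variable $Z$ is a centered Gaussian of variance $v$ plus the drift
\[
 2\eps^{-2}\int_0^1\!\!\int e(x)\cdot\big(e(x_t)-e(x_t')\big)\,|\phi_t^z(x)|^2\,\dd x\,\dd t .
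\]
If $e(x)$ is replaced by $e(x_t)$, this drift equals $v$. By the Cauchy--Schwarz inequality, the square of the error is at most
\[
 8v\int_0^1\!\!\int D_\eps(x-x_t)|\phi^z_t(x)|^2\,\dd x\,\dd t .
\]
Its $\hP_z$-mean is at most $Cv$ by Lemma \ref{lem:moments}. Hence $\hE_z(Z-v)^2\le Cv$, and in the same way $\hE_{z'}(Z+v)^2\le Cv$. Splitting the expectation according to the sign of $Z$, we obtain
\[
 \E\big[\|\psi_1^z\|\,\|\psi_1^{z'}\|\big]\le\hP_z(Z\le0)^{1/2}+\hP_{z'}(Z>0)^{1/2}\le Cv^{-1/2}. \qedhere
\]
\end{proof}

\section{Higher moments of the wave field}
\label{sec:higher}

We return to the original variables and take $V=0$. Define
\[
 \chi_t(q,y)=\Tr\big(\mu_te^{i(q\cdot\sX+y\cdot\sP)}\big)=\sum_j\int e^{iq\cdot x}\,\overline{\psi_{t,j}(x-\tfrac y2)}\,\psi_{t,j}(x+\tfrac y2)\,\dd x ,
\]
so that $|\chi_t|\le\chi_t(0,0)=M_t$. We also set
\[
 \mQ_t(q,y)=\exp\Big(-\lambda\int_0^tD(y+rq)\,\dd r\Big),\qquad
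 \mJ f(q,y)=2\int\nu(k)\big(1+\cos(k\cdot y)\big)f(q+k,y)\,\dd k .
\]

\begin{lemma}\label{lem:martingale}
Fix $t,q,y$ and let $y_s=y+(t-s)q$. There is a continuous complex martingale $\mathcal N$ such that, for $0\le T\le t$,
\begin{equation}\label{eq:duhamel}
 \chi_t(q,y)=\mQ_{t-T}(q,y)\,\chi_T(q,y_T)+\int_T^t\mQ_{t-s}(q,y)\,\dd\mathcal N_s ,
\end{equation}
and
\begin{equation}\label{eq:bracket}
 \dd[\mathcal N,\overline{\mathcal N}]_s=\lambda\,\big(\mJ|\chi_s|^2\big)(q,y_s)\,\dd s\le\dd[M]_s .
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\chi_s(q,y_s)$ is constant under the free flow. It\^o's formula gives
\[
 \dd\chi_s(q,y_s)=-\lambda D(y_s)\chi_s(q,y_s)\,\dd s+\dd\mathcal N_s,\qquad
 \dd\mathcal N_s=\sqrt\lambda\int F(x)\big(\dd B(x-\tfrac{y_s}2)+\dd B(x+\tfrac{y_s}2)\big)\dd x,
\]
where $F$ is the integrand in the definition of $\chi_s(q,y_s)$, summed over $j$. This proves \eqref{eq:duhamel}. The field $B(\cdot-\frac y2)+B(\cdot+\frac y2)$ has spectral density $2\nu(k)(1+\cos(k\cdot y))$, which gives the identity in \eqref{eq:bracket}.

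For the inequality, let $\|f\|_R^2=\iint R(x-x')f(x)\overline{f(x')}\,\dd x\,\dd x'$. This seminorm is translation invariant, and $|f|\le g$ implies $\|f\|_R\le\|g\|_R$ because $R\ge0$. The bracket has density at most $4\lambda\|F\|_R^2$, and $|F|$ is at most the average of two translates of $|\psi_s|^2$. Therefore $\|F\|_R^2\le\||\psi_s|^2\|_R^2=M_s^2I_s$.
\end{proof}

By It\^o's isometry, the fourth moment $a_t=\E|\chi_t|^2$ solves the closed equation
\begin{equation}\label{eq:fourth}
 a_t(q,y)=\mQ_t(q,y)^2a_0(q,y+tq)+\lambda\int_0^t\mQ_r(q,y)^2\,(\mJ a_{t-r})(q,y+rq)\,\dd r .
\end{equation}
For an imaginary noise, $1+\cos$ is replaced by $1-\cos$, and one recovers the fourth moment equation of paraxial optics in mixed variables. The sign matters: here the equation has the growth term $4\lambda R(y)a$, which must be controlled for all times.

We use the variable $Y=\lambda y$, in which the cosine in $\mJ$ becomes $\cos(k\cdot Y/\lambda)$. Define
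\[
 \mT f(q,Y)=\int_0^\infty\exp\Big(-2\int_0^rD\Big(\frac{Y+sq}\lambda\Big)\dd s\Big)f(q,Y+rq)\,\dd r .
\]

\begin{lemma}\label{lem:super}
Assume \eqref{eq:criterion}. There is $\lambda_-\in(0,1]$ such that, for $\lambda\le\lambda_-$, some function $h\ge0$ satisfies
\[
 h\ge\mT\big(\mJ h+e^{-(|q|^2+|Y|^2)/2}\big)\quad\text{for }q\ne0,\qquad \int\nu(q)h(q,0)\,\dd q<\infty .
\]
\end{lemma}

The proof is given in Appendix \ref{app}.

\begin{proposition}\label{prop:L2}
Assume \eqref{eq:criterion} and $\lambda\le\lambda_-$. For the sources \eqref{eq:GS}, $\sup_t\E M_t^2$ is finite, and it tends to $1$ as $\theta\to0$.
\end{proposition}

\begin{proof}
For these sources, $a_0(q,y)=e^{-(|q|^2+|y|^2)/(2\theta^2)}$. Let $b_\theta(q,Y)=a_0(q,Y/\lambda)$, so that $b_\theta\le b_1\le e^{-(|q|^2+|Y|^2)/2}$. The function $a_t$ is bounded by $e^{4\lambda t}$, and $\mJ$ is bounded in the uniform norm. Thus $a_t$ is the sum of the series obtained by iterating \eqref{eq:fourth}. All its terms are nonnegative, and integration in time gives
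\[
 A(q,Y):=\lambda\int_0^\infty a_t(q,Y/\lambda)\,\dd t=\sum_{j\ge0}(\mT\mJ)^j\,\mT b_\theta\,(q,Y).
\]
By induction, every partial sum is at most $h$ for $q\ne0$. Values at $q=0$ play no role, since $\mJ$ integrates against a density. Taking $q=y=0$ in \eqref{eq:fourth}, we get
\[
 \sup_t\E M_t^2=1+4\int\nu(q)A(q,0)\,\dd q<\infty .
\]
Finally, $b_\theta\to0$ for $q\neq0$ as $\theta\to0$. The last integral tends to zero by dominated convergence, with the series for $b_1$ as a majorant.
\end{proof}

\section{Limiting behavior of the normalized field}
\label{sec:limit}

\subsection{Strong coupling and proof of Theorem \ref{thm:strong}}
\label{sec:proofstrong}

We use the scaled variables of Section \ref{sec:second} and the functional
\[
 \Phi(\psi)=\iint\langle z-z'\rangle^2\,w_\psi(z)\,w_\psi(z')\,\dd z\,\dd z' .
\]
It is finite for regular sources. It is homogeneous of degree two, so $\hE\Phi(\phi_t)=\E\Phi(\psi_t)$. Since $w_{\phi_t}\le1$,
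\begin{equation}\label{eq:PhiVar}
 \Phi(\phi_t)\ge\iint|z-z'|^2w_{\phi_t}(z)^2w_{\phi_t}(z')^2\,\dd z\,\dd z'=2\big(\Var_t\sX+\Var_t\sP+d\big).
\end{equation}
It therefore suffices to bound $\E\Phi(\psi_t)$ for the linear equation.

Let $t\le1$ and $\Phi(\psi_0)<\infty$. By linearity, $\psi_t=\int\langle g_z,\psi_0\rangle\psi_t^z\,\dd z$, so that
\[
 w_{\psi_t}(u)\le\int w_{\psi_0}(z)\,w_{\psi_t^z}(u)\,\dd z .
\]
The flow is Lipschitz, and hence $\langle u-u'\rangle\le C\langle u-\varphi_t(z)\rangle\langle z-z'\rangle\langle u'-\varphi_t(z')\rangle$. It follows that
\[
 \Phi(\psi_t)\le C\iint\langle z-z'\rangle^2w_{\psi_0}(z)w_{\psi_0}(z')\,N_zN_{z'}\,\dd z\,\dd z',\qquad
 N_z=\int\langle u-\varphi_t(z)\rangle^2w_{\psi^z_t}(u)\,\dd u .
\]
The function $\langle u\rangle^{4-n}$ is integrable on $\Rm^{2d}$. Two applications of the Cauchy--Schwarz inequality give
\[
 N_z\le C\Big(\int\langle u-\varphi_t(z)\rangle^{n}w_{\psi^z_t}(u)^2\,\dd u\Big)^{1/2}\le C\|\psi_t^z\|^{1/2}Q_z^{1/2}.
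\]
By Lemma \ref{lem:moments}, $\E[N_zN_{z'}]\le C(\E[\|\psi_t^z\|\|\psi_t^{z'}\|])^{1/2}\le C$. In particular,
\begin{equation}\label{eq:short}
 \E\Phi(\psi_t)\le C\,\Phi(\psi_0),\qquad 0\le t\le1 .
\end{equation}

Now take $t=1$, let $L\ge1$, and suppose that $\eps\le1/L$. By Lemma \ref{lem:affinity}, the pairs with $|z-z'|>L$ contribute at most $CL^{-1/2}\Phi(\psi_0)$ to $\E\Phi(\psi_1)$. For the other pairs we use $2w(z)w(z')\le w(z)^2+w(z')^2$, and find a contribution of at most $CL^{2d+2}\|\psi_0\|^2$. We fix $L=L(d,R)$ large enough to obtain
\[
 \E\Phi(\psi_1)\le\tfrac12\Phi(\psi_0)+C\|\psi_0\|^2 .
\]
The conditions imposed on $\eps$ define $\lambda_+$.

For an integer $j$, the field $\psi_j$ is a source independent of the later increments of the noise, and $\E\|\psi_j\|^2=1$. Iteration gives $\E\Phi(\psi_j)\le2^{-j}\Phi(\psi_0)+2C$. With \eqref{eq:short} and \eqref{eq:PhiVar}, this is \eqref{eq:width} in the scaled variables.

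For regular sources, \eqref{eq:tight} follows by Chebyshev's inequality. The functional $\psi\mapsto\inf_{x_0}\|\one_{|x-x_0|>K}\psi\|$ is $1$-Lipschitz and homogeneous of degree one. Moreover, any two solutions satisfy $\E\|\psi_t-\psi_t'\|^2=\|\psi_0-\psi_0'\|^2$. Since regular sources are dense, \eqref{eq:tight} holds for all sources. \qed

\subsection{Proof of Theorem \ref{thm:01}}

\paragraph{Independence of the source.}
For $\psi_0$ of any norm, let $M_\infty=\lim M_t$ under $\Pm$ and set $\mathsf m(\psi_0)=\E M_\infty\le\|\psi_0\|^2$. The parallelogram law for $M_t$ passes to the limit. On scalar sources, we thus have $\mathsf m(\psi_0)=\langle\psi_0,\mathsf A\psi_0\rangle$ for a bounded operator $\mathsf A$.

If $\psi$ solves \eqref{eq:main}, then $e^{ip\cdot x-i|p|^2t/2}\psi_t(x-x_0-tp)$ solves the same equation with the noise $\int_0^tB(\dd s,x-x_0-sp)$, which has the law of $B$. Hence $\mathsf A$ commutes with all translations and modulations, and is a scalar $\mathsf m_\lambda$. The identity $\mathsf m(\psi_0)=\mathsf m_\lambda\|\psi_0\|^2$ extends to finitely many components by additivity, and to all sources by the bound $\mathsf m(\psi_0)\le\|\psi_0\|^2$ applied to the remaining components.

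We now regard $\psi_t$ as a new source, which gives $\E[M_\infty|\mathcal F_t]=\mathsf m_\lambda M_t$. Letting $t\to\infty$ and taking expectations, we get $\mathsf m_\lambda=\mathsf m_\lambda^2$. Thus $\mathsf m_\lambda\in\{0,1\}$.

\paragraph{The overlap.}
By \eqref{eq:M} and \eqref{eq:girsanov},
\[
 \log M_t=S_t-2\lambda\int_0^tI_s\,\dd s=\widehat S_t+2\lambda\int_0^tI_s\,\dd s,
\]
where $S$ and $\widehat S$ are martingales under $\Pm$ and $\hP$, respectively, with bracket $4\lambda\int_0^t I_s\,\dd s$.

If $\mathsf m_\lambda=0$, the Lebesgue decomposition of $\hP$ shows that the measures are singular and that $\limsup M_t=\infty$ $\hP$-a.s. Since $\log M_t$ converges where $\int_0^\infty I<\infty$, we obtain (ii).

If $\mathsf m_\lambda=1$, then $\hP=M_\infty\Pm$. Since $M_\infty=0$ where $\int_0^\infty I=\infty$, this event is $\hP$-null.

\paragraph{Spreading.}
Let $\mathsf m_\lambda=1$. We apply \eqref{eq:duhamel} at the point $(t^{-3/2}q,t^{-1/2}y)$. For fixed $T$ and $t\to\infty$, the factor $\chi_T$ tends to $M_T$. Since $D(y)=\frac12\sigma^2|y|^2+O(|y|^4)$, the factor $\mQ_{t-T}$ tends to
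\[
 G(q,y)=\exp\Big(-\frac{\lambda\sigma^2}2\int_0^1|y+rq|^2\,\dd r\Big).
\]
By \eqref{eq:bracket}, the stochastic integral has bracket at most $[M]_\infty-[M]_T$. This tends to zero a.s.\ as $T\to\infty$, because $M$ converges. The integral is therefore small in $\Pm$-probability, uniformly in $t$, when $T$ is large. We conclude that
\[
 \chi_t(t^{-3/2}q,t^{-1/2}y)\to G(q,y)M_\infty\quad\text{in $\Pm$-probability.}
\]
After division by $M_t$, the limit is $G(q,y)$ in $\hP$-probability. The choices $y=0$ and $q=0$ give the characteristic functions of the two Gaussian laws in (i). Pointwise convergence in probability of characteristic functions implies weak convergence in probability of the laws. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

Assume \eqref{eq:criterion} and $\lambda\le\lambda_-$. By Proposition \ref{prop:L2}, $M_t$ is bounded in $L^2(\Pm)$ for one source. Hence $\mathsf m_\lambda=1$, and (i) holds for all sources.

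Conversely, assume that (i) holds for some $\lambda$. For large $K$, the event that $|\phi_t|^2$ gives mass at least $\frac12$ to the ball $\{|x|\le Kt^{3/2}\}$ has $\hP$-probability at least $\frac34$ for all $t\ge t_0$. On this event, $I_t\ge\frac14R(2Kt^{3/2})$. Choose $L$ such that $\Omega_L=\{\int_0^\infty I_t\,\dd t\le L\}$ has $\hP$-probability at least $\frac34$. Then
\[
 L\ge\int_{t_0}^\infty\hE\big[\one_{\Omega_L}I_t\big]\,\dd t\ge\frac18\int_{t_0}^\infty R(2Kt^{3/2})\,\dd t .
\]
The change of variables $r=2Kt^{3/2}$ gives \eqref{eq:criterion}. \qed

\subsection{Coherence and proof of Corollary \ref{cor:coherence}}

\paragraph{Strong coupling.}
We adapt the submartingale argument of \cite{MK}, with Theorem \ref{thm:strong} supplying the compactness. By \eqref{eq:nonlinear}, the drift of $\Tr\rho_t^2$ under $\hP$ is $4\lambda\,\mathsf F(\rho_t)$, where
\[
 \mathsf F(\rho)=\sum_k\Tr(\rho\tilde e_k\rho\tilde e_k)=\int\nu(q)\,\big\|\rho^{1/2}\big(e^{iq\cdot\sX}-\Tr(\rho e^{iq\cdot\sX})\big)\rho^{1/2}\big\|_{\rm HS}^2\,\dd q .
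\]
Thus $\Tr\rho_t^2$ is a bounded submartingale. It converges a.s., and $4\lambda\int_0^\infty\hE\,\mathsf F(\rho_t)\,\dd t\le1$.

Suppose that $\mathsf F(\rho)=0$ and that $\rho$ has orthonormal eigenvectors $f_1,f_2$ with nonzero eigenvalues. Since $\nu>0$, we get $\langle f_i,e^{iq\cdot\sX}f_j\rangle=\delta_{ij}\Tr(\rho e^{iq\cdot\sX})$ for all $q$. Then $\bar f_1f_2=0$ and $|f_1|=|f_2|$ almost everywhere, which is impossible. Hence $\mathsf F$ vanishes only on states of rank one.

The functional $\mathsf F$ is continuous in trace norm and invariant under phase space translations. Modulo these translations, the states with $\Var\sX+\Var\sP\le K$ form a compact set. So $\mathsf F$ is bounded below by a positive constant on those among them with $\Tr\rho^2\le1-\delta$. It follows that
\[
 \liminf_{t\to\infty}\hP(\Tr\rho_t^2\le1-\delta)\le\limsup_{t\to\infty}\hP(\Var_t\sX+\Var_t\sP>K).
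\]
By \eqref{eq:width}, the right side tends to zero as $K\to\infty$. The a.s.\ limit of $\Tr\rho_t^2$ is therefore $1$.

\paragraph{Weak coupling.}
It\^o's formula and the bound $|\mu_t(x,y)|\le|\psi_t(x)||\psi_t(y)|$ give
\[
 \frac{\dd}{\dd t}\E\Tr\mu_t^2=4\lambda\,\E\iint R(x-y)|\mu_t(x,y)|^2\,\dd x\,\dd y\le4\lambda\,\E[M_t^2I_t]=\frac{\dd}{\dd t}\E M_t^2 .
\]
Since $(\Tr\mu_t^2)^{1/2}\le M_t$, we deduce that
\[
 \hE\Tr\rho_t^2=\E\frac{\Tr\mu_t^2}{M_t}\le\big(\E\Tr\mu_t^2\big)^{1/2}\le\big(\theta^{2d}+\E M_t^2-1\big)^{1/2}.
\]
Proposition \ref{prop:L2} concludes the proof. \qed

\section{Conclusions and possible extensions}
\label{sec:conclusion}

For one free particle in the CSL and DP models, the long time behavior depends on the coupling. Above a threshold, the wave function stays localized for all times at the width predicted by the quadratic approximation. Below a second threshold, that approximation gives the wrong answer, and individual realizations spread exactly as the ensemble average does.

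Our results leave the intermediate couplings partly open. Theorem \ref{thm:01} applies to them, but we have not shown that its two alternatives are separated by a single critical value, nor that the width is bounded whenever (ii) holds. For directed polymers, a related question is answered in \cite{JL}. It would also be useful to obtain numerical values for $\lambda_\pm$ and to treat several interacting particles.

\appendix
\section{Construction of the supersolution}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:super}]
Let $\lambda\le1$ and set
\[
 \tau=\tau_0+|q|^2+|Y|^{2/3},\qquad\omega(Y)=\min\big(1,(\lambda/|Y|)^{2/3}\big),\qquad\mathcal E=\{|q|\le\delta,\ |Y|\le1\}.
\]
The parameters $\tau_0\geq1$ and $\delta\le1$ are chosen below, in this order, and $\lambda_-$ is chosen last. Since $\mJ1=2+2R(Y/\lambda)$, we have
\[
 \mL f:=q\cdot\nabla_Yf-2D(Y/\lambda)f+\mJ f=q\cdot\nabla_Yf+\mK f+4R(Y/\lambda)f,
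\]
where
\[
 \mK f=2\int\nu(k)\big(1+\cos(k\cdot Y/\lambda)\big)\big(f(q+k,Y)-f(q,Y)\big)\,\dd k .
\]
The kernel of $\mK$ is even in $k$, so there is no first order term in its Taylor expansion. Remainders are estimated with the moments of $\nu$ and the inequality $\tau(q,Y)\le2\langle k\rangle^2\tau(q+k,Y)$.

\paragraph{Consequences of \eqref{eq:criterion}.}
As $R$ is nonincreasing, $R(r)\le Cr^{-2/3}$, and hence $R(Y/\lambda)\le C\omega(Y)$. If $\xi$ is a standard Gaussian vector, then $R\geq0$ gives
\begin{equation}\label{eq:gauss}
 \int\nu(p-q)e^{-s|p|^2}\dd p=\E\big[R(\sqrt{2s}\,\xi)\cos(\sqrt{2s}\,q\cdot\xi)\big]\le\E R(\sqrt{2s}\,\xi)=\int\nu(p)e^{-s|p|^2}\dd p .
\end{equation}
Using $|p|^{-2/3}=c\int_0^\infty s^{-2/3}e^{-s|p|^2}\dd s$, we find
\begin{equation}\label{eq:nu23}
 \int\nu(p)|p|^{-2/3}\,\dd p=c'\int_0^\infty R(r)r^{-1/3}\,\dd r<\infty .
\end{equation}

Let $\Theta_\delta(q)=\int_{|p|\le\delta}\nu(p-q)|p|^{-2/3}\dd p$. The function $|p|^{-2/3}e^{-|p|^2/\delta^2}$ is a positive mixture of Gaussians, so \eqref{eq:gauss} gives
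\[
 \Theta_\delta(q)\le e\int\nu(p)|p|^{-2/3}e^{-|p|^2/\delta^2}\dd p .
\]
This tends to zero with $\delta$, by \eqref{eq:nu23}. For $|q|\ge2$, the decay of $\nu$ also gives $\Theta_\delta(q)\le C\delta^{d-2/3}|q|^{-3}$. Therefore
\begin{equation}\label{eq:Theta}
 \lim_{\delta\to0}\ \sup_q\ \langle q\rangle^3\Theta_\delta(q)=0 .
\end{equation}

\paragraph{Step 1: large scales.}
Let $\mL_0=q\cdot\nabla_Y+\sigma^2\Delta_q$. Kolmogorov's solution of $\partial_t\Gamma=\mL_0\Gamma$ is
\[
 \Gamma_t=t^{-2d}e^{-\Psi_t},\qquad\Psi_t=\frac1{\sigma^2}\Big(\frac{|q|^2}t+\frac{3q\cdot Y}{t^2}+\frac{3|Y|^2}{t^3}\Big),
\]
and $\Psi_t$ is comparable to $|q|^2/t+|Y|^2/t^3$. Define $h_1=\int_{\tau_0}^\infty t^{-3/2}e^{-\Psi_t}\dd t$. With constants independent of $\tau_0$,
\[
 h_1\ge c\tau^{-1/2},\qquad|\nabla_q^jh_1|\le C\tau^{-(1+j)/2}\quad(0\le j\le3).
\]
An integration by parts in $t$ gives
\[
 \mL_0h_1=\int_{\tau_0}^\infty t^{2d-3/2}\partial_t\Gamma_t\,\dd t\le-\big(2d-\tfrac32\big)\int_{\tau_0}^\infty t^{-5/2}e^{-\Psi_t}\dd t\le-c\tau^{-3/2}.
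\]
By Taylor's formula,
\[
 \mK h_1=\sigma^2\Delta_qh_1-\nabla^2R(Y/\lambda):\nabla_q^2h_1+O(\tau^{-2}).
\]
We fix $\tau_0$ so that the remainder is at most a quarter of $c\tau^{-3/2}$. From now on, constants may depend on $\tau_0$.

Since $\nabla^2R$ vanishes at infinity, the middle term is also at most a quarter of $c\tau^{-3/2}$ when $|Y|/\lambda$ exceeds a constant. Otherwise $\omega\ge c$, and this term is at most $C\omega\tau^{-1/2}$. The term $4R(Y/\lambda)h_1$ obeys the latter bound as well. We have shown that
\begin{equation}\label{eq:h1}
 \mL h_1\le-c_1\tau^{-3/2}+C_1\,\omega\,\tau^{-1/2},
\end{equation}
with $c_1,C_1>0$ independent of $\lambda$ and $\delta$.

\paragraph{Step 2: fast trajectories.}
Let $K=6C_1(1+\tau_0\delta^{-2})$ and
\[
 h_2=-K\lambda^{2/3}\,\frac{q\cdot Y}{|Y|^{2/3}}\,\tau^{-3/2}.
\]
Since $|q|$ and $|Y|^{1/3}$ are at most $\tau^{1/2}$, we have
\[
 |h_2|\le K\lambda^{2/3}\tau^{-1/2},\qquad|\mK h_2|\le CK\lambda^{2/3}\tau^{-3/2}.
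\]
For $Y\neq0$, direct differentiation gives
\[
 q\cdot\nabla_Y\frac{q\cdot Y}{|Y|^{2/3}}\ge\frac{|q|^2}{3|Y|^{2/3}},\qquad
 \Big|\frac{q\cdot Y}{|Y|^{2/3}}\;q\cdot\nabla_Y\tau^{-3/2}\Big|\le\tau^{-3/2}.
\]
Therefore
\begin{equation}\label{eq:h2}
 \mL h_2\le-\tfrac13K\omega|q|^2\tau^{-3/2}+CK\lambda^{2/3}\big(\tau^{-3/2}+\omega\tau^{-1/2}\big).
\end{equation}

We have $\omega|Y|^{2/3}\le\lambda^{2/3}$. Outside $\mathcal E$, either $1\le\delta^{-2}|q|^2$ or $\omega\le\lambda^{2/3}$. Hence
\[
 \omega\tau\le(1+\tau_0\delta^{-2})\,\omega|q|^2+(1+\tau_0)\lambda^{2/3}+\tau_0\one_{\mathcal E}.
\]
We add \eqref{eq:h1} and \eqref{eq:h2} and insert this bound in $\omega\tau^{-1/2}=\omega\tau\cdot\tau^{-3/2}$. If $\lambda$ is small, depending on $\delta$, the total coefficient of $\omega\tau^{-1/2}$ is at most $2C_1$, and the terms in $\omega|q|^2$ cancel by the choice of $K$. For such $\lambda$, the function $f=h_1+h_2$ satisfies
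\[
 0\le f\le C,\qquad\mL f\le-\tfrac12c_1\tau^{-3/2}+2C_1\one_{\mathcal E}.
\]
For $q\neq0$, $f$ is absolutely continuous along the line $r\mapsto Y+rq$. We integrate along this line against the exponential factor in $\mT$, and obtain
\begin{equation}\label{eq:f}
 f+h_3\ge\mT\big(\mJ f+\tfrac12c_1\tau^{-3/2}\big),\qquad h_3:=2C_1\mT\one_{\mathcal E}.
\end{equation}

\paragraph{Step 3: slow trajectories.}
The function $h_3$ vanishes for $|q|>\delta$. Since $\lambda\le1$, \eqref{eq:D} and \eqref{eq:line} give
\[
 \int_0^rD\Big(\frac{Y+sq}\lambda\Big)\dd s\ge c\,r\min\big(|Y|^2+r^2|q|^2,1\big).
\]
For $|Y|\le2$, it follows that
\[
 \mT\one_{\mathcal E}\le\int_0^\infty\big(e^{-cr}+e^{-cr^3|q|^2}\big)\dd r\le C|q|^{-2/3}.
\]
For $|Y|\ge2$, only $r\ge|Y|-1$ contributes, and $\mT\one_{\mathcal E}\le Ce^{-c|Y|}$. Thus, with constants independent of $\delta$ and $\lambda$,
\[
 h_3\le C|q|^{-2/3}\one_{|q|\le\delta}\,e^{-c|Y|},\qquad\mJ h_3\le C\,\Theta_\delta(q)\,e^{-c|Y|}.
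\]

Since $\tau^{3/2}\le C\langle q\rangle^3\langle Y\rangle$, \eqref{eq:Theta} lets us fix $\delta$ so that $\mJ h_3\le\frac14c_1\tau^{-3/2}$. Step 2 then fixes $\lambda_-$, and \eqref{eq:f} becomes
\[
 f+h_3\ge\mT\big(\mJ(f+h_3)+\tfrac14c_1\tau^{-3/2}\big).
\]
Because $e^{-(|q|^2+|Y|^2)/2}\le C\tau^{-3/2}$, a constant multiple $h$ of $f+h_3$ satisfies the required inequality. Finally, $h(q,0)\le C(1+|q|^{-2/3})$, which is integrable against $\nu$ by \eqref{eq:nu23}.
\end{proof}

\end{document}
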